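# Optimal regularity of multipole Green functions for form-type and general complex Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Green function of the Monge–Ampère equation for $(n-1)$-plurisubharmonic functions is $C^{1,1}$ up to the boundary, away from its pole. The theorem holds for every homogeneous complex Hessian equation defined by a symmetric convex cone, with finitely many poles and arbitrary $C^{3,1}$ boundary data. For power singularities, the regular part is Hölder continuous across the poles. The $C^{1,1}$ conclusion is optimal for every cone that is not uniformly elliptic. We also show that Lempert's smoothness theorem fails for form-type equations.

## 1. Results

Let $n\ge2$, and let $\Gamma_k=\{S_1>0,\dots,S_k>0\}\subset\mathbb R^n$ be the Gårding cones. Fix an open symmetric convex cone $\Gamma$ with $\Gamma_n\subset\Gamma\subset\Gamma_1$. We study
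$$\lambda(u_{i\bar j})\in\partial\Gamma \tag{1}$$
in the viscosity sense, where $\lambda$ denotes the eigenvalues. Define $q\in[1,n]$ by $(1-q,1,\dots,1)\in\partial\Gamma$. The fundamental solution is
$$K(z)=-|z|^{2-2q}\quad(q>1),\qquad K(z)=\log|z|\quad(q=1).$$

A bounded smooth domain is *strictly $\Gamma$-pseudoconvex* if it has a defining function $\rho\in C^\infty(\overline\Omega)$ with $\lambda(\rho_{i\bar j})\in\Gamma$ on $\overline\Omega$. This holds whenever the Levi eigenvalues $\lambda'$ at each boundary point satisfy $(\lambda',R)\in\Gamma$ for large $R$; see [HL1].

The *form-type $k$-Hessian equation* is (1) for
$$\Gamma^{(k)}=\{\lambda:\mu(\lambda)\in\Gamma_k\},\qquad \mu_i=\sum_{j\ne i}\lambda_j .$$
Here $q=n-1$ for $2\le k\le n$. The case $k=n$ is the equation for $(n-1)$-plurisubharmonic functions, and the boundary condition is 1-pseudoconvexity: the Levi form has positive trace. For $k<n$, every bounded smooth domain qualifies. Other examples are the complex $k$-Hessian equation ($\Gamma=\Gamma_k$, $q=n/k$) and the equation for $p$-plurisubharmonic functions ($q=p$).

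### Previous results

- Harvey and Lawson [HL2] proved existence and uniqueness of *continuous* solutions with finitely many prescribed poles, for a class of equations containing (1).
- For $\Gamma^{(n)}$, one pole and zero boundary data, S. Li [Li, Theorem 1.2] obtained $C^{1,\alpha}$ regularity for all $\alpha<1$.
- For $\Gamma_n$ and zero boundary data, Guan [Gu] proved $C^{1,\alpha}$ regularity. Błocki proved $C^{1,1}$ regularity for one and for several poles [B1, B2]. This is optimal [BD, Co], although with one pole in a strongly convex domain the solution is smooth (Lempert [Le]).
- For $\Gamma_k$ with $k<n$, one pole and constant boundary data, Gao, Ma and Zhang [GMZ] proved $C^{1,\alpha}$ regularity. In September 2026, Gao, Ma, Yu and Zhang [GMYZ] improved this to $C^{1,1}$, with $|D^2u|\le C|z|^{-2q}$. Ma, Wu and Zhu [MWZ] proved an octonionic analogue.
- Without poles, the $C^{1,1}$ theory for general boundary data is due to Krylov [Kr]; see also [ITW].

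### New results

**Theorem 1.** Let $\Omega\subset\mathbb C^n$ be strictly $\Gamma$-pseudoconvex and $\varphi\in C^{3,1}(\overline\Omega)$. Let $Z=\{p_1,\dots,p_\ell\}\subset\Omega$, let $\theta_j>0$, and put $K_j=\theta_jK(\cdot-p_j)$. Let $u$ be the solution of (1) in $\Omega\setminus Z$ with $u=\varphi$ on $\partial\Omega$ and $u=K_j+O(1)$ at each $p_j$. Then:

**(a)** $u\in C^{1,1}_{\rm loc}(\overline\Omega\setminus Z)$.

**(b)** Almost everywhere near $p_j$, with $D^2$ the full real Hessian,
$$|D(u-K_j)|\le C|z-p_j|^{-1},\qquad |D^2(u-K_j)|\le C|z-p_j|^{-2}.$$

**(c)** If $q>1$ and $\beta=\frac{q-1}{5q}$, there are constants $c_j$ such that
$$u=K_j+c_j+O(|z-p_j|^\beta).$$
Moreover, $u-\sum_jK_j\in C^{0,\beta/2}(\overline\Omega)$.

Part (a) raises the regularity in [Li] to the endpoint $C^{1,1}$. It also removes three restrictions of [Li] and [GMYZ]: the particular cone, the single pole, and the constant boundary data.

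Parts (b) and (c) improve on [GMYZ] even in its own setting, where the known bounds give $u-K=O(1)$ and $D^2(u-K)=O(|z|^{-2q})$. The limit $c_j$ need not exist when $q=1$, as $\log|Bz|$ with $B\in GL(n,\mathbb C)$ shows.

**Theorem 2 (optimality).** Exactly one of the following holds.

1. $(1,0,\dots,0)\in\Gamma$, and every solution in Theorem 1 is in $C^{2,\alpha}_{\rm loc}(\Omega\setminus Z)$ for some $\alpha>0$.
2. $(1,0,\dots,0)\in\partial\Gamma$, and the solution on the unit ball with $\varphi=|z_1|^2$ and one pole of small weight at $0$ fails to be twice differentiable at some interior point other than $0$.

The second case includes $\Gamma^{(n)}$ and all $\Gamma_k$ with $k\ge2$.

**Theorem 3 (no Lempert theorem).** Let $3\le k\le n$. For small $\varepsilon>0$, the domain
$$\Omega_\varepsilon=\{0\}\cup\Big\{z\neq0:\ |z|^{2n-4}\Big(1+\varepsilon\cos\frac{3\pi|z_1|^2}{|z|^2}\Big)<1\Big\}$$
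is strongly convex with real-analytic boundary. Its Green function for $\Gamma^{(k)}$, with zero boundary data and singularity $-|z|^{4-2n}+O(1)$, is not in $C^3(\Omega_\varepsilon\setminus\{0\})$.

**Relation to the case $k<n$ of [Li].** Theorem 3 shows that the $C^\infty$ assertion in [Li, Theorem 1.2] fails for $3\le k\le n-1$. Also, the exponent $\frac{2n^2-4n+2k}{n-k}$ in [Li, Theorem 1.1] exceeds $2n-2$ when $k\ge2$. No subharmonic function has such a pole, so $2n-4$ is the relevant exponent.

We do not decide smoothness for $k=2<n$. Nor do we decide whether $C^2$ regularity can fail for $\Gamma^{(n)}$, $n\geq3$, with zero boundary data.

**Method.** The proof in [GMYZ] differentiates along rotations and dilations fixing the pole, and we use that idea in Section 5. With several poles there are too few such symmetries. Instead we compare $D^2u$ with a singular metric and choose an infinitesimal similarity only at the point of contact. The scheme of a weak interior estimate followed by a double normal estimate is Krylov's, and Steps 2 and 5 of Section 3 adapt its presentation in [ITW].

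## 2. Preliminaries

Identify $\mathbb C^n$ with $\mathbb R^{2n}$. Write $\langle x,y\rangle=\sum x_j\bar y_j$ and $x\cdot y=\operatorname{Re}\langle x,y\rangle$. For a real symmetric matrix $A\geq0$, put
$$L_A\phi=\operatorname{tr}(AD^2\phi),\qquad |v|_A=A(v,v)^{1/2}.$$

Let $\mathcal A$ be the set of such $A$ that commute with multiplication by $i$, have trace $1$, and satisfy $L_A\phi\ge0$ whenever $\lambda(\phi_{i\bar j})\in\Gamma$. This set is compact, convex and $U(n)$-invariant, and it contains $I/2n$. Each $L_A$ annihilates pluriharmonic functions. By convex duality, (1) is the equation
$$F(D^2u):=\min_{A\in\mathcal A}L_Au=0 .$$
Testing on $|z|^2-q|z_1|^2$ gives
$$\max_{A\in\mathcal A}A(e,e)=\frac1{2q}\qquad(|e|=1).\tag{2}$$
Consequently,
$$F\big(D^2[\chi(|x|^2)]\big)=2\chi'+\tfrac2q|x|^2\chi''\qquad\text{if }\chi''\le0.\tag{3}$$

Let $\mathfrak g=\mathbb RI\oplus\mathfrak u(n)$. It is closed under transposition, and
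$$\text{for }e\ne0\text{ and any }\xi\text{ there is }P\in\mathfrak g\text{ with }Pe=\xi,\quad |P|\le2|\xi|/|e|.\tag{4}$$
Indeed, for $e=e_1$ and $\xi=(\xi_1,\xi')$, take $P=\begin{pmatrix}\xi_1&-\xi'^*\\ \xi'&(\operatorname{Re}\xi_1)I\end{pmatrix}$.

A *similarity field* is a vector field $X(x)=\xi+P(x-x_0)$ with $P\in\mathfrak g$. We write $X\phi=X\cdot D\phi$.

**Lemma 4 (comparison).** Let $U$ be bounded and open, and let $Z\subset U$ be finite. Suppose that $v,w\in C(\overline U\setminus Z)\cap C^{1,1}_{\rm loc}(U\setminus Z)$, that $F(D^2v)\ge0\ge F(D^2w)$ a.e., and that $v-w$ is bounded above. Then $v-w\le\max_{\partial U}(v-w)$.

*Proof.* For $\eta>0$, the function $h=v-w+\eta\big(|x|^2+\sum_{p\in Z}K(x-p)\big)$ tends to $-\infty$ at $Z$. At almost every point, a matrix $A$ attaining $F(D^2w)$ gives $L_Ah\ge2\eta$. By Bony's maximum principle [Bo], $h$ has no interior maximum. Let $\eta\to0$. ∎

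## 3. A weighted Hessian estimate

Let $d$ be a negative multiple of the defining function. We may assume
$$0\le d\le\tfrac18,\qquad L_Ad\le-c_0<0\quad\text{on }\overline\Omega\text{ for all }A\in\mathcal A.$$
Fix $d_0>0$ such that the collar $\{d\le d_0\}$ contains no pole and no critical point of $d$. Put
$$r(x)=\prod_j|x-p_j|,\qquad m=2q+3,\qquad s=m+3 .$$
The function $r$ is comparable to $\operatorname{dist}(x,Z)$, and $\log r$ is plurisubharmonic.

Call a function $G$ on real symmetric matrices *regular* if it is smooth, concave and $U(n)$-invariant, and
$$DG(H)\in\mathcal A,\qquad |G(H)-\operatorname{tr}(DG(H)H)|\le1\quad\text{for all }H.$$
If $G$ is regular and $\Lambda\ge1$, then $H\mapsto G(\Lambda H)/\Lambda$ is regular.

**Proposition 5.** Let $G$ be regular, and let $u,f,\varphi\in C^\infty(\overline\Omega)$ satisfy $G(D^2u)=f$ in $\Omega$ and $u=\varphi$ on $\partial\Omega$. Assume that $f\ge0$, that $f=0$ on the collar, and that
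$$\|\varphi\|_{C^4}\le1,\qquad r^m(|Du|+|Df|+|D^2f|)\le1.$$
Then $|D^2u|\le Cr^{-s}$, where $C$ depends only on $\Gamma,\Omega,d,Z$.

*Proof.* Let $L=L_{A(x)}$ with $A(x)=DG(D^2u(x))$. Averaging over $U(n)$ and using concavity gives $G(H)\le G(0)+\operatorname{tr}H/2n$. Hence
$$\Delta u\ge-2n,\tag{5}$$
and it suffices to bound $D^2u$ from above.

### Step 1. Differentiating the equation

Let $X=\xi+P(x-x_0)$ with $P=\kappa I+S$ and $S\in\mathfrak u(n)$. Let $\phi_\tau$ be the flow of $X$. Then $u_\tau=e^{-2\kappa\tau}u\circ\phi_\tau$ solves $G(D^2u_\tau)=f\circ\phi_\tau$. Differentiating at $\tau=0$ and using concavity gives
$$L(Xu)=Xf+2\kappa Lu,\qquad L(X^2u)\ge X^2f+4\kappa Xf+4\kappa^2Lu.\tag{6}$$
In the collar, $f=0$ and $|Lu|\le1$. So for bounded $\xi$ and $P$,
$$|L(Xu)|\le C,\qquad L(X^2u)\ge-C\qquad\text{in the collar}.\tag{7}$$

Put $E=\big(\sum_{j=1}^{2n}|Du_{x_j}|_A^2\big)^{1/2}$. Then $|\operatorname{tr}(A\,D^2u\,B)|\le E|B|$ for every matrix $B$, where $|B|$ is the operator norm. Also
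$$X^2u=D^2u(X,X)+Du\cdot PX,\qquad L(Du\cdot PX)=Df\cdot PX+2\operatorname{tr}(A\,D^2u\,P^2).$$
Thus, if $|\xi|=1$, (6) gives at $x_0$
$$L\big(D^2u(X,X)\big)\ge-|D^2f|-4|P||Df|-6|P|^2E.\tag{8}$$

### Step 2. Tangential and mixed derivatives

Fix $x_0\in\partial\Omega$. Put $y=x-x_0$, $\nu=Dd/|Dd|$ and $\Omega_R=\Omega\cap B_R(x_0)$. We take $R\le R_0$, with $R_0$ small and fixed.

We use the following barrier principle. If $w(x_0)=0$, $Lw\ge-\Lambda$ in $\Omega_R$, and $w\le\Lambda|y|^2$ on $\partial\Omega_R$, then $w\le\Lambda(|y|^2+4d/c_0)$ by the maximum principle. Therefore
$$w_\nu(x_0)\le C\Lambda,\qquad C\text{ independent of }R.\tag{9}$$

Write $u-\varphi=bd$ with $b\in C^\infty(\overline\Omega)$. Then $|b|\le C$ on $\partial\Omega$.

Let $\tau$ be a unit tangent vector at $x_0$. By (4), choose a bounded $P\in\mathfrak g$ with $P^TDd=-D^2d\,\tau$ at $x_0$. The field $T=\tau+Py$ then satisfies
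$$Td=O(|y|^2),\qquad T^2d=O(|y|).\tag{10}$$
On $\partial\Omega$ we have $T(u-\varphi)=b\,Td=O(|y|^2)$. At $x_0$ we have $D\big(T(u-\varphi)\big)=b_\tau Dd$. Applying (7) and (9) to $\pm T(u-\varphi)$ with $R=R_0$ gives $|b_\tau|\le C$.

Put $M=1+\max_{\partial\Omega}|b_\nu|$. On the boundary, $D^2(bd)=bD^2d+Db\otimes Dd+Dd\otimes Db$. Hence
$$u_{\xi\xi}=\frac{2b_\nu}{|Dd|}d_\xi^2+O(|\xi|^2)\le CMd_\xi^2+C|\xi|^2\qquad\text{on }\partial\Omega.\tag{11}$$
By (5), also $b_\nu\ge-C$.

### Step 3. A barrier metric

For $0<\epsilon\le\frac18$, set
$$t=d+\epsilon,\qquad h(t)=t-t^{3/2},\qquad W=h(t)r^{-s},\qquad V=\delta t^{-\alpha},$$
$$g(x,\xi)=W|\xi|^2+Vd_\xi^2,\qquad \hat g\xi=W\xi+Vd_\xi\,Dd.$$

**Claim.** There are $\alpha,\delta\in(0,\frac12]$ and $c>0$, independent of $\epsilon$, with the following property. For each $x_0\in\Omega\setminus Z$ and unit vector $\xi$, there is a similarity field $X=\xi+P(x-x_0)$ with $|P|\le C_\epsilon/r(x_0)$ such that $\tilde g(x)=g(x,X(x))$ satisfies
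$$L_A\tilde g\le-c\,r^{-s}+C_\epsilon r^{-2}|\hat g\xi|_A\quad\text{at }x_0,\text{ for all }A\in\mathcal A.\tag{12}$$

We put $\alpha=\sigma\delta$ and choose small constants $\sigma$, $t_0\le d_0$ and $\delta$, in this order. Write $e=|\hat g\xi|_A$. Since $t\le\frac14$, we have $\frac14\le h'\le1$ and $h''=-\frac34t^{-1/2}$.

*Case 1: $t(x_0)\le t_0$.* Here $r$ is comparable to $1$. In this case $C$ is independent of $\sigma,t_0,\delta,\epsilon$.

By (4), choose a bounded $P_0\in\mathfrak g$ with $P_0^TDd=-D^2d\,\xi$ at $x_0$. With all quantities evaluated at $x_0$, set
$$\kappa=\alpha d_\xi/t,\qquad P=\kappa I+P_0,\qquad a=|Dd|_A,\qquad \omega=Vd_\xi .$$
Then $D(Xd)=\kappa Dd$ and $L_A(Xd)=2\kappa L_Ad+O(1)$. The product rule gives
$$L_A\big(V(Xd)^2\big)=3\kappa\omega\,L_Ad+\alpha(1-\alpha)\frac{Vd_\xi^2a^2}{t^2}+O(|\omega|).\tag{13}$$

Next, $L_AW\le-c_1(1+t^{-1/2}a^2)+C(a+t)$ for a fixed $c_1>0$, and $|DW|_A\le C(a+t)$. Therefore
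$$\begin{aligned}L_A(W|X|^2)&=L_AW+4A(DW,P^T\xi)+2W\operatorname{tr}(PAP^T)\\&\le-c_1(1+t^{-1/2}a^2)+C(a+t+a|\kappa|+t\kappa^2)\\&\le-c_1+C(t^{1/2}+a|\kappa|+t\kappa^2).\end{aligned}\tag{14}$$

We have $\kappa=(\alpha/V)\omega/t$ and $\alpha/V=\sigma t^\alpha\le\sigma$. Hence $\kappa\omega\ge0$, and
$$t\kappa^2\le\sigma\kappa\omega,\qquad \omega^2\le\sigma^{-1}t^{1/2}\kappa\omega .$$
In particular, the last term of (13) is at most $c_0\kappa\omega+C\sigma^{-1}t^{1/2}$.

Finally, $|\omega|a=|\hat g\xi-W\xi|_A\le e+Ct$ and $e\le C_\epsilon$. It follows that
$$a|\kappa|+\alpha\frac{Vd_\xi^2a^2}{t^2}\le\sigma\Big(\frac{|\omega|a}t+\frac{\omega^2a^2}{t^2}\Big)\le C\sigma+C_\epsilon e.$$
Adding (13) and (14), we obtain
$$L_A\tilde g\le-c_1-(2c_0-C\sigma)\kappa\omega+C\sigma+C\sigma^{-1}t_0^{1/2}+C_\epsilon e .$$
Choosing first $\sigma$ and then $t_0$ small proves (12), for every $\delta\le\frac12$.

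*Case 2: $t(x_0)>t_0$.* Now $C$ may depend on $t_0$, but not on $\delta$ or $\epsilon$. The weight $W$ is comparable to $r^{-s}$.

Put $v=-\frac12D\log W(x_0)$, so that $|v|\le C/r$. With $y=x-x_0$, define
$$Py=\langle y,v\rangle\xi-\langle y,\xi\rangle v,\qquad X_0=(1+\langle y,v\rangle)\xi .$$
The map $P$ is skew-Hermitian, and $X=X_0-\langle y,\xi\rangle v$.

The function $\log|X_0|^2$ is pluriharmonic near $x_0$, and $\log(W|X_0|^2)$ has zero gradient at $x_0$. Also, $\log h$ is concave, $h'/h\ge1$, and $L_A\log r\ge0$. Thus
$$L_A(W|X_0|^2)=W\,L_A\log W\le-c_0W .$$

The field $X-X_0$ is linear in $y$, and $|i\xi|_A=|\xi|_A$. The product rule applied to $(X-X_0)\cdot W(X+X_0)$ therefore gives
$$\big|L_A\big(W|X|^2-W|X_0|^2\big)\big|\le Cr^{-2}W|\xi|_A\le Cr^{-2}(e+C\delta).$$
Also $|L_A(V(Xd)^2)|\le C\delta r^{-2}$. Since $r^{-2}\le CW$, choosing $\delta$ small proves (12). The Claim follows.

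### Step 4. The weak interior estimate

Let $\Phi=r^{2m+2}|Du|^2$, which is bounded by $C$. Put
$$N=\max_{x\in\overline\Omega,\ |\xi|=1}\Big(\frac{u_{\xi\xi}(x)}{g(x,\xi)}+\Phi(x)\Big).$$
The expression extends continuously by $0$ at the poles, because $u$ is smooth. If the maximum occurs on $\partial\Omega$, then (11) gives
$$N\le C\epsilon^\alpha M+C_\epsilon .\tag{15}$$

We show that (15) also holds when the maximum occurs at $(x_0,\xi)$ with $x_0\in\Omega\setminus Z$. We may assume $N'=N-\Phi(x_0)>0$. In this argument constants may depend on $\epsilon$.

The quadratic form $D^2u-(N-\Phi)g$ is nonpositive everywhere and vanishes at $(x_0,\xi)$. Hence $D^2u\,\xi=N'\hat g\xi$ at $x_0$, and so
$$N'|\hat g\xi|_A\le E.\tag{16}$$
Take $X$ from the Claim. The function $D^2u(X,X)-(N-\Phi)\tilde g$ has a maximum at $x_0$, so there
$$0\ge L\big(D^2u(X,X)\big)-N'L\tilde g+2A(D\Phi,D\tilde g)+\tilde g\,L\Phi.\tag{17}$$

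Put $\mathcal E=r^{m+1}E=r^{s-2}E$. By (8), (12) and (16),
$$r^sL\big(D^2u(X,X)\big)\ge-C-C\mathcal E,\qquad -r^sN'L\tilde g\ge cN'-C\mathcal E .$$
From $L|Du|^2=2E^2+2Du\cdot Df$ and $\big|D|Du|^2\big|_A\le2|Du|E$, we get
$$L\Phi\ge2\mathcal E^2-C\mathcal E-C,\qquad |D\Phi|_A\le Cr(1+\mathcal E).$$
Finally, $r^s\tilde g$ is comparable to $1$ and $|D\tilde g|\le Cr^{-s-1}$ at $x_0$.

Multiplying (17) by $r^s$ now gives
$$0\ge cN'+c\mathcal E^2-C\mathcal E-C.$$
Thus $N'\le C_\epsilon$, and (15) holds in all cases.

Since $g\le r^{-s}|\xi|^2+\epsilon^{-\alpha}d_\xi^2$, we conclude that for every $\eta>0$,
$$u_{\xi\xi}\le CMd_\xi^2+(\eta M+C_\eta)\,r^{-s}|\xi|^2\quad\text{on }\overline\Omega\setminus Z,\tag{18}$$
with $C$ independent of $\eta$.

### Step 5. The double normal derivative

Return to the notation of Step 2, and put $w=T^2\big((b-b(x_0))d\big)$. By (7), $Lw\ge-C$. Expanding,
$$w=d\,T^2b+2\,Td\,Tb+(b-b(x_0))\,T^2d .$$
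On $\partial\Omega$ we have $|b-b(x_0)|\le C|y|$ and $|Tb|\le C+CM|Td|$. So (10) gives $w\le C|y|^2+CM|y|^4$ there.

In $\Omega_R$ we have $w\le D^2u(T,T)+C$. By (10), and (18) with $\eta=R^4$, this is at most $CMR^4+C_R$.

We may therefore apply (9) with
$$\Lambda=CMR^2+C_R .$$
Since $Dw(x_0)=T^2b(x_0)\,Dd(x_0)$, we get $T^2b(x_0)\le C\Lambda$.

By (10), the integral curve of $T$ through $x_0$ agrees to second order with a curve in $\partial\Omega$ of bounded acceleration. The tangential gradient of $b$ is bounded, and $x_0,\tau$ are arbitrary. So the intrinsic Hessian of $b|_{\partial\Omega}$ is at most $C\Lambda$ everywhere on $\partial\Omega$.

Now let $\nu_0=\nu(x_0)$ and $\psi=\partial_{\nu_0}(u-\varphi)$. On $\partial\Omega$ near $x_0$ we have $\psi=b\,d_{\nu_0}$ with $d_{\nu_0}>0$. Hence, on $\partial\Omega_{R_0}$,
$$\psi-\psi(x_0)-v\cdot y\le C\Lambda|y|^2,$$
where $v$ is the tangential gradient of $\psi$ at $x_0$, which is bounded. By (7) and (9), $\psi_\nu(x_0)\le C\Lambda$. By (11), $b_\nu(x_0)\le C\Lambda$.

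Together with $b_\nu\ge-C$, this gives $M\le CMR^2+C_R$. Taking $R$ small yields $M\le C$. Now (18) and (5) prove the proposition. ∎

## 4. Proof of Theorem 1(a)

**Smoothing the poles.** Take a smooth nonincreasing function $\zeta\ge0$ on $[0,\infty)$, not identically zero and supported in $[0,1]$. Define
$$\chi'(t)=\int_0^1\tau^{q-1}\zeta(t\tau)\,d\tau .$$
Then $\chi''\le0$ and $t\chi''+q\chi'=\zeta$. Normalize $\zeta$ and the constant of integration so that $\chi(|x|^2)=K(x)$ for $|x|\ge1$.

Rescaling and using (3), we obtain for small $\varrho>0$ smooth functions $K^\varrho$ with these properties:

- $K^\varrho=K$ outside $B_\varrho$, and $K\le K^\varrho\le0$ in $B_\varrho$;
- $F(D^2K^\varrho)=\frac2q\varrho^{-2q}\zeta(|x|^2/\varrho^2)$.

Put $K_j^\varrho=\theta_jK^\varrho(\cdot-p_j)$ and $f=\sum_jF(D^2K_j^\varrho)$. Then $f\geq0$, $f$ vanishes on the collar, and $r^m(|Df|+|D^2f|)\le C$ uniformly in $\varrho$.

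**Smoothing the operator.** Let $\psi_\sigma$ be a radial mollifier of radius $\sigma<1$ on the space of symmetric matrices. Set
$$G=(1-\sigma)F*\psi_\sigma+\frac\sigma{2n}\operatorname{tr}.$$
Almost everywhere, $DF\in\mathcal A$ and $\operatorname{tr}(DF(H)H)=F(H)$. It follows that $G$ is regular. It is also uniformly elliptic.

Choose $\sigma=\sigma(\varrho)\to0$ so that $|G-F|\le1$ at all values on $\overline\Omega$ of the Hessians of each $K_j^\varrho$ and of $\sum_jK_j^\varrho$. Choose smooth $\varphi^\varrho\to\varphi$ with uniformly bounded $C^4$ norms.

For a smooth, concave, uniformly elliptic operator, the Dirichlet problem with smooth data has a solution in $C^\infty(\overline\Omega)$ (Evans and Krylov; see [GT, Chapter 17]). Let $u^\varrho$ solve $G(D^2u^\varrho)=f$ with boundary values $\varphi^\varrho$.

**Uniform bounds.** We have $G(H+tI)=G(H)+t$, and $F$ is superadditive. Classical comparison therefore gives, for each $j$,
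$$\sum_iK_i^\varrho+|x|^2-C\le u^\varrho\le K_j^\varrho-|x|^2+C.\tag{19}$$
In particular, $|u^\varrho|\le Cr^{-2q}$. Put
$$\Lambda=1+\|\varphi^\varrho\|_{C^4}+\max_{\overline\Omega}r^m\big(|Du^\varrho|+|Df|+|D^2f|\big).$$
Proposition 5, applied to $u^\varrho/\Lambda$, gives $|D^2u^\varrho|\le C\Lambda r^{-m-3}$.

Apply Taylor's formula along segments of length $\eta r(x)^3$ in an interior cone with vertex $x$, where $\eta$ is small. Since $m=2q+3$, this gives
$$r^m|Du^\varrho|\le C\eta^{-1}+C\eta\Lambda .$$
Choosing $\eta$ small shows that $\Lambda\le C$.

A subsequence of $u^\varrho$ therefore converges to some $u\in C^{1,1}_{\rm loc}(\overline\Omega\setminus Z)$ with $u=\varphi$ on $\partial\Omega$. By stability, $F(D^2u)=0$ in the viscosity sense, hence almost everywhere. By (19), $u=K_j+O(1)$ at $p_j$.

This solution is unique in $C^{1,1}_{\rm loc}$ by Lemma 4, and among continuous viscosity solutions by [HL2, Theorem 1.3]. ∎

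## 5. Proof of Theorem 1(b) and (c)

After translating and rescaling, we may assume that $u$ solves the equation in $B_3\setminus\{0\}$ and that $w=u-K$ is bounded there. Put $\gamma=2q-2$.

### Proof of (b)

For $P=\kappa I+S\in\mathfrak g$ with $|P|\le1$, and for $|\tau|\le1$, put
$$u_\tau(x)=K(x)+e^{\gamma\kappa\tau}w(e^{\tau P}x).$$
This equals $e^{\gamma\kappa\tau}u(e^{\tau P}x)$ if $q>1$, and $u(e^{\tau P}x)-\kappa\tau$ if $q=1$. So $u_\tau$ is a solution in $B_1\setminus\{0\}$, and $u_\tau-u$ is bounded.

By part (a), on $\partial B_1$ we have
$$|u_\tau-u|\le C|\tau|,\qquad \tfrac12(u_\tau+u_{-\tau})-u\le C\tau^2 .$$
By Lemma 4 and the concavity of $F$, both inequalities hold in $B_1\setminus\{0\}$.

Let $\tau\to0$. The first inequality gives $|Dw\cdot Px|\le C$, so $|Dw|\le C/|x|$ by (4). The second gives, wherever $w$ is twice differentiable,
$$D^2w(Px,Px)+Dw\cdot P^2x+2\gamma\kappa\,Dw\cdot Px+\gamma^2\kappa^2w\le C .$$
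Hence $D^2w\le C|x|^{-2}I$.

For $q=1$, the lower bound follows from $\Delta w\ge-\Delta K\ge-C|x|^{-2}$.

For $q>1$, take $A$ attaining (2) at $e=x/|x|$, and average it over the stabilizer of $x$ in $U(n)$. The average has eigenvalues $\frac1{2q}$ and $\frac{1-1/q}{2n-2}$, both positive. It satisfies $L_AK(x)=0$, so $L_Aw(x)\ge0$. With the upper bound, this gives $|D^2w|\le C|x|^{-2}$. ∎

### Proof of (c)

For $x\ne0$ and $\xi\cdot x=0$, define
$$\|\xi\|_x^2=\frac{|\xi|^2}{|x|^2}-\frac{|\langle\xi,x\rangle|^2}{4|x|^4}.$$

**Claim.** Given $x_0\ne0$ and $\xi\ne0$ with $\xi\cdot x_0=0$, there is $S\in\mathfrak u(n)$ with $Sx_0=\xi$ such that $\psi(x)=\|Sx\|_x$ satisfies
$$L_A(\psi|x|^{\pm\beta})<0\quad\text{at }x_0,\text{ for all }A\in\mathcal A.$$

By invariance, we may take $x_0=e_1$ and $\xi=i(a,b,0,\dots,0)$, with $a,b$ real and $a^2+b^2=1$. Let $S=iH$, where $H=\begin{pmatrix}a&b\\b&0\end{pmatrix}\oplus0$.

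Put $\zeta_j=z_j/z_1$ for $j\ge2$, and
$$h=\frac{\langle Hz,z\rangle}{|z|^2}=a+2b\operatorname{Re}\zeta_2-a|\zeta|^2+O(|\zeta|^3).$$
Then
$$\begin{aligned}\psi^2&=ah+b^2\frac{|z_1|^2+|z_2|^2}{|z|^2}-\frac{h^2}4\\&=\tfrac34a^2+b^2+ab\operatorname{Re}\zeta_2-\tfrac12a^2|\zeta|^2-b^2(\operatorname{Re}\zeta_2)^2-b^2\sum_{j\ge3}|\zeta_j|^2+O(|\zeta|^3).\end{aligned}$$
Discarding pluriharmonic terms and using (2), we find at $e_1$
$$L_A(\psi^2)\le-\tfrac12L_A|\zeta|^2\le-(1-1/q).$$
At $e_1$ we also have $\psi\le1$ and $|D\psi|\le1$, and $|A|\le\frac12$. Hence
$$L_A(\psi|x|^{\pm\beta})\le-\tfrac12(1-1/q)+2\beta<0 .$$
This proves the Claim.

For $\eta>0$, let $N$ be the supremum of
$$\frac{Du(x)\cdot\xi}{|x|^\beta+\eta|x|^{-\beta}}\qquad\text{over }\ 0<|x|\le1,\quad \xi\cdot x=0,\quad \|\xi\|_x=1 .$$
The numerator equals $Dw\cdot\xi$ and is bounded by (b). So the quotient tends to $0$ at the pole.

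Suppose that $N>0$ is attained at $(x_0,\xi)$ with $|x_0|<1$. Take $S$ and $\psi$ from the Claim, and put
$$\phi=N\psi\,(|x|^\beta+\eta|x|^{-\beta})+|x-x_0|^4 .$$
Then $Du\cdot Sx-\phi$ has a strict maximum at $x_0$. On a small ball $B'$ about $x_0$, we have $L_A\phi<0$ for all $A\in\mathcal A$.

For small $\tau>0$, the function $u(e^{\tau S}x)-\tau\phi$ is therefore a subsolution in $B'$. By Lemma 4,
$$\tau^{-1}\big(u(e^{\tau S}x)-u(x)\big)-\phi$$
attains its maximum over $\overline{B'}$ on $\partial B'$. Letting $\tau\to0$ contradicts the strict maximum.

Thus $N\le C$ independently of $\eta$. Letting $\eta\to0$ gives $\operatorname{osc}_{\partial B_\varrho}w\le C\varrho^\beta$. Comparing $u$ with $K$ in both directions, Lemma 4 gives
$$\operatorname{osc}_{B_\varrho\setminus\{0\}}w\le C\varrho^\beta .$$
So $w=c+O(|x|^\beta)$ for some constant $c$. Interpolating with (b) gives $|Dw|\le C|x|^{\beta/2-1}$, and hence $w\in C^{0,\beta/2}$ near $0$. With (a), this proves (c). ∎

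## 6. Proof of Theorem 2

If $(1,0,\dots,0)\in\Gamma$, then $A\ge cI$ for all $A\in\mathcal A$. So $F$ is concave and uniformly elliptic, and the Evans–Krylov theorem [CC, Chapter 6] gives the first case.

Otherwise, some $A\in\mathcal A$ has $A(e_1,e_1)=0$. Write $z=(z_1,z')$. Averaging $A$ over $U(n-1)$ shows that every solution is subharmonic in $z'$.

Let $u$ be the solution on the unit ball $B$ with data $|z_1|^2$ and a pole of weight $\theta$ at $0$. By uniqueness, $u$ depends only on $|z_1|$ and $|z'|$. It is therefore nondecreasing in $|z'|$ when $z_1\ne0$. Since $|z_1|^2$ is a solution, Lemma 4 gives
$$\theta\big(K-K(e_1)\big)\le u\le|z_1|^2 .\tag{20}$$

For $s,h>0$ we have the following implication:
$$u(se_1)\ge s^2-h^2\quad\Longrightarrow\quad u=|z_1|^2\ \text{ on }B\cap\{|z_1|\ge s+h\}.\tag{21}$$
Indeed, $|z_1|^2-(s+h-|z_1|)_+^2$ is convex. By monotonicity in $|z'|$, it lies below $u$ on the boundary of $B\cap\{|z_1|>s\}$. Lemma 4 and (20) then give (21).

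For small $\theta$, (20) shows that (21) applies with $s=\frac14$ and $h=\frac12$. Let $s_0\le\frac34$ be the infimum of those $s$ for which $u=|z_1|^2$ on $B\cap\{|z_1|\ge s\}$. The pole forces $s_0>0$. By (21) and the minimality of $s_0$,
$$u(se_1)=s^2\quad(s_0\le s<1),\qquad u(se_1)\le s^2-(s_0-s)^2\quad(0<s<s_0).$$
So $u$ is not twice differentiable at $s_0e_1$. ∎

## 7. Proof of Theorem 3

The boundary of $\Omega_\varepsilon$ is a real-analytic radial graph that tends smoothly to the unit sphere. So $\Omega_\varepsilon$ is strongly convex for small $\varepsilon$.

By uniqueness, $u=u(s,t)$ with $s=|z_1|$ and $t=|z'|$. We work in the connected plane region
$$\mathcal D=\{(s,t):s,t>0,\ (s,t,0,\dots,0)\in\Omega_\varepsilon\},$$
and $\nabla,\Delta$ now refer to $(s,t)$. Suppose, for contradiction, that $u\in C^3$. Define
$$b=\frac{2u_t}t,\qquad Y=Y[u]=bI-\begin{pmatrix}u_{ss}+u_s/s&u_{st}\\u_{st}&u_{tt}+u_t/t\end{pmatrix}.$$
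Let $Q\le N$ be the eigenvalues of $Y$. The eigenvalues of $4(u_{i\bar j})$ are $b-N,\ b-Q,\ b,\dots,b$. Thus
$$4\mu=(\mu_0+N,\ \mu_0+Q,\ \mu_0,\dots,\mu_0),$$
where
$$\mu_0=(n-1)b-N-Q=u_{ss}+\frac{u_s}s+u_{tt}+\frac{2n-5}tu_t .$$

Any $n-k+1$ entries of a vector in $\overline{\Gamma_k}$ have nonnegative sum. Since $k\ge3$, this gives $\mu_0\ge0$. Where $Q>0$ we must have $\mu_0=0$, since otherwise $\mu\in\Gamma_n\subset\Gamma_k$.

### Step 1. $Q$ takes both signs

Put $T=s^2/|z|^2$ and $\eta(T)=\cos3\pi T$, and write $u=K+1+\varepsilon w$. Let $\tilde\eta$ be a smooth function on $\mathbb C^n$ equal to $\eta(T)$ for $|z|\ge\frac12$. The defining function $\rho=|z|^2-(1+\varepsilon\tilde\eta)^{-1/(n-2)}$ satisfies $D^2\rho\ge I$. Comparing $u$ with $K+1+\varepsilon(\tilde\eta\pm C\rho)$ gives
$$|w-\tilde\eta|\le C|\rho|,\qquad C\text{ independent of }\varepsilon.\tag{22}$$

The operator $Y$ is linear, it annihilates $|z|^2$ and $\log s$, and
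$$Y[\chi(v)]=\chi'Y[v]-\chi''\,\nabla v\otimes\nabla v.$$
So $Y[K]$ is a positive multiple of $(s,t)\otimes(s,t)$. For $\tau=(-t,s)$, radial functions $v$ satisfy $Y[v](\tau,\tau)=0$. Since $\log T=2\log s-\log|z|^2$, we also get
$$Y[\eta(T)](\tau,\tau)=-(T\eta'+T^2\eta'')\,(2t/s)^2 .$$
Fix a small $h>0$ such that this is positive for $|T-\frac23|\le h$ and negative for $|T-\frac13|\le h$.

On the set $\{1-3\delta\le|z|\le1-\delta,\ |T-\frac23|\le h\}$, consider
$$\phi=\tfrac12\eta(T)+\delta^{-2}(|z|-1+2\delta)^2 .$$
Fix $\delta$ small and take $\varepsilon\ll\delta$. By (22), $w-\phi\ge\frac12-C\delta$ at the centre of this set, while $w-\phi\le\frac12\cos3\pi h+C\delta$ on its boundary.

So $w-\phi$ has an interior maximum. There $Y[u]\ge Y[K]+\varepsilon Y[\phi]$. Since $Y[\phi](\tau,\tau)>0$ on this compact set, the right side is positive definite for small $\varepsilon$. Hence $Q>0$ at that point.

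Near $T=\frac13$, use $\phi=\frac12\eta(T)-\delta^{-2}(|z|-1+2\delta)^2$ instead. Then $w-\phi$ has an interior minimum, where $Y[u](\tau,\tau)\le\varepsilon Y[\phi](\tau,\tau)<0$. Hence $Q<0$ there.

### Step 2. A degenerate zero of $Q$

Since $\mathcal D$ is connected, there is an open disc $D'\Subset\mathcal D$ on which $Q>0$, with a point $p\in\partial D'$ where $Q(p)=0$.

In $D'$ we have $\mu_0=0$, so $u$ is smooth there. Moreover, $b=(N+Q)/(n-1)$ is positive in $D'$ and solves
$$\Delta b+\frac{b_s}s+\frac{2n-3}tb_t=0.$$
The definitions give the identities
$$\nabla b=-\frac2t(Y_{12},Y_{22}),\tag{23}$$
$$\partial_sY_{22}-\partial_tY_{12}=-\frac{Y_{12}}t,\qquad \partial_tY_{11}-\partial_sY_{12}=\frac{Y_{12}}s-\frac{2Y_{22}}t.\tag{24}$$

If $N(p)=0$, then $b(p)=0$ and, by (23), $\nabla b(p)=0$. This contradicts Hopf's lemma. Hence $N(p)>0$, and $Q$, $N$ and the eigenvectors of $Y$ are $C^1$ near $p$.

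The nonnegative $C^1$ functions
$$\mu_0\qquad\text{and}\qquad S_2(4\mu)=NQ+\mu_0\Big((n-1)(N+Q)+\binom n2\mu_0\Big)$$
vanish at $p$. So their gradients vanish at $p$, and therefore
$$\nabla Q(p)=0.\tag{25}$$

### Step 3. $Q$ is a supersolution

Shrink $D'$, keeping $p$ on its boundary, so that $\Lambda=N-Q$ is bounded below by a positive constant. Write
$$Y=QI+\Lambda\,e\otimes e,\qquad e=(c,\sigma)=(\cos\vartheta,\sin\vartheta),\qquad f=(-\sigma,c).$$
Subscripts $e$ and $f$ denote directional derivatives.

The left sides of (24) are the components of
$$\operatorname{div}(QI+\Lambda f\otimes f)=\nabla Q+(\Lambda_f-\Lambda\vartheta_e)f-\Lambda\vartheta_f\,e .$$
In $D'$ we have $\Lambda=(n-1)b-2Q$. So (23) gives $\Lambda_f=-2Q_f-2(n-1)cQ/t$. Solving (24) for $\nabla\vartheta$, we obtain
$$\vartheta_s=\frac{\alpha_1}s+\frac{\beta_1}t-\frac{Q_t}\Lambda+QR_1,\qquad \vartheta_t=\frac{\alpha_2}s+\frac{\beta_2}t+\frac{Q_s}\Lambda+QR_2.\tag{26}$$
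Here $R_1,R_2$ are smooth functions of $(s,t,\vartheta,\Lambda)$, and
$$\alpha_1=-c\sigma(c^2-\sigma^2),\quad\beta_1=-2\sigma^4,\quad\alpha_2=-2c^2\sigma^2,\quad\beta_2=c\sigma(1+2\sigma^2).$$

With primes denoting $d/d\vartheta$, these coefficients satisfy
$$\begin{aligned}\alpha_1\alpha_2'-\alpha_2\alpha_1'-\alpha_2&=4c^2\sigma^2,\\ \beta_1\alpha_2'+\alpha_1\beta_2'-\beta_2\alpha_1'-\alpha_2\beta_1'&=-8c\sigma^3,\\ \beta_1\beta_2'-\beta_2\beta_1'+\beta_1&=4\sigma^4 .\end{aligned}$$
Insert (26) into $\partial_s\vartheta_t-\partial_t\vartheta_s=0$. The three expressions above are the coefficients of $s^{-2}$, $(st)^{-1}$ and $t^{-2}$. Since $u\in C^3$, both $\nabla\Lambda$ and $\nabla\vartheta$ are bounded on $D'$. We obtain
$$\frac{\Delta Q}\Lambda+4\sigma^2\Big(\frac\sigma t-\frac cs\Big)^2=O(Q+|\nabla Q|).$$

Thus $\Delta Q\le C(Q+|\nabla Q|)$ in $D'$. Since $Q>0$ in $D'$ and $Q(p)=0$, Hopf's lemma gives $\nabla Q(p)\ne0$. This contradicts (25). ∎
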